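\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\dv}{\operatorname{div}}

\title{Singular solutions for the fractional Laplacian with drift:\\
the optimal H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}: We determine the regularity of the drift needed in the B\^ocher theorem for $\Ds+b\cdot\nabla+c$ in dimension $n\ge2$. The theorem holds for every drift of class $C^{0,\gamma}$ with bounded divergence if and only if $\gamma>1-2s$. It was previously known for Lipschitz drifts. For $s\le\frac12$ we construct a divergence-free drift of class $C^{0,1-2s}$ and a nonnegative function $u$ with $\Ds u+b\cdot\nabla u=-\delta_0$. At the critical exponent we prove the theorem under a one-sided bound with a sharp constant and, for $s<\frac12$, for all drifts that do not vanish at the singular point. We also treat compact singular sets and derive a maximum principle on the punctured ball.

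\noindent{\bf Keywords}: fractional Laplacian, B\^ocher theorem, critical drift, singular solution, maximum principle.

\noindent{\bf MSC}: 35R11, 35B09, 35B50, 35A21.

\section{Introduction}

The isolated singularities of nonnegative harmonic functions were classified in \cite{Bo}.

\smallskip\noindent{\bf B\^ocher theorem}: {\em Let $n\ge2$. If $u\ge0$ is harmonic in $B_1\setminus\{0\}\subset\R^n$, then $u$ is integrable near the origin and $-\Delta u=a\delta_0$ in $B_1$ for some $a\ge0$.}
\smallskip

Br\'ezis and Lions \cite{BL} extended this to distributional supersolutions, and Li, Wu and Xu \cite{LWX} to the fractional Laplacian
\[
\Ds u(x)=C_{n,s}\,{\rm P.V.}\int_{\R^n}\frac{u(x)-u(y)}{|x-y|^{n+2s}}\,dy,\qquad 0<s<1.
\]
Put $\varrho(x)=(1+|x|)^{-n-2s}$ and $\mathcal L_{2s}=L^1(\R^n,\varrho\,dx)$. Our starting point is a theorem of Li, Liu, Wu and Xu \cite{LLWX}. They assume $n\ge2$, $s>\frac12$, $b\in C^1$ and $c\in L^\infty$, and show that if $0\le u\in\mathcal L_{2s}$ satisfies $\Ds u+b\cdot\nabla u+cu\ge0$ in $\mathcal D'(B_1\setminus\{0\})$, then
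\begin{equation}\label{concl}
\Ds u+b\cdot\nabla u+cu=\mu+a\delta_0\quad\text{in }\mathcal D'(B_1),
\end{equation}
where $a\ge0$ and $\mu\ge0$ is a Radon measure on $B_1$ with $\mu(\{0\})=0$. Klimsiak \cite{Kl} removed the restriction $s>\frac12$. By probabilistic potential theory he treats bounded Lipschitz drifts, a wide class of L\'evy operators, and compact polar singular sets. To our knowledge this is the best earlier result. A recent B\^ocher theorem for $-\Delta+\Ds$ is in \cite{LWaX}.

We ask how rough the drift may be. For $b,c\in L^\infty(B_1)$ define
\[
Lu=\Ds u+\dv(bu)+cu,\qquad \A\varphi=\A_b\varphi=-\Ds\varphi+b\cdot\nabla\varphi,
\]
so that $\langle Lu,\varphi\rangle=\int u\,(c\varphi-\A\varphi)\,dx$ for $u\in\mathcal L_{2s}$ and $\varphi\in C_c^\infty(B_1)$. If $\dv b$ is bounded, the operator in \eqref{concl} is $L$ with $c-\dv b$ in place of $c$. We say that $L$ has the {\em B\^ocher property} at a compact set $S\subset B_1$ if
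\[
0\le u\in\mathcal L_{2s},\quad Lu\ge0\text{ in }\mathcal D'(B_1\setminus S)
\quad\Longrightarrow\quad Lu\ge0\text{ in }\mathcal D'(B_1).
\]
A nonnegative distribution is a Radon measure, so for $S=\{0\}$ the conclusion is exactly $Lu=\mu+a\delta_0$ with $\mu$ and $a$ as in \eqref{concl}. We use the convention $C^{0,0}=L^\infty$.

\begin{theorem}[Optimal B\^ocher theorem]\label{T1}
Let $n\ge2$, $0<s<1$ and $0\le\gamma\le1$. The following are equivalent.
\begin{itemize}
\item[(a)] $\gamma>1-2s$.
\item[(b)] $L$ has the B\^ocher property at $0$ for all $b\in C^{0,\gamma}(B_1)$ and $c\in L^\infty(B_1)$.
\item[(c)] $\Ds+b\cdot\nabla$ has the B\^ocher property at $0$ for all divergence-free $b\in C^{0,\gamma}(B_1)$.
\end{itemize}
\end{theorem}

This follows from two more precise results. Set
\[
\kappa_{n,s}=2^{2s-1}\frac{\Gamma(s)\Gamma(\frac n2)}{\Gamma(\frac n2-s)}.
\]

\begin{theorem}\label{T2}
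Let $n\ge2$ and $b,c\in L^\infty(B_1)$. Each of the following conditions implies that $L$ has the B\^ocher property at $0$.
\begin{itemize}
\item[(i)] $0<s<1$ and $x\cdot b(x)\ge-\kappa_{n,s}|x|^{2-2s}$ a.e.\ near $0$.
\item[(ii)] $s=\frac12$ and $b$ is continuous at $0$.
\item[(iii)] $s<\frac12$, $b$ is of class $C^{0,1-2s}$ near $0$, and $b(0)\ne0$.
\end{itemize}
For $s\le\frac12$, the constant $\kappa_{n,s}$ in {\rm(i)} cannot be increased.
\end{theorem}

No smallness is required in (iii). When $b(0)=0$, the property can fail at the critical exponent even for an incompressible drift.

\begin{theorem}\label{T3}
Let $n\ge2$ and $0<s\le\frac12$. There are a vector field $b$ on $\R^n$ with
\[
\dv b=0,\qquad b(0)=0,\qquad |b(x)-b(y)|\le C|x-y|^{1-2s},
\]
and a nonnegative function $u\in\mathcal L_{2s}$, such that
\[
\Ds u+b\cdot\nabla u=-\delta_0\quad\text{in }\mathcal D'(B_1).
\]
\end{theorem}

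For larger singular sets we assume that, for a bounded nondecreasing function $\omega$,
\begin{equation}\label{D}
|b(x)-b(y)|\le\omega(|x-y|)\ \text{ in }B_1,\qquad \int_0^1\omega(r)\,r^{2s-2}\,dr<\infty.
\end{equation}
This holds for $b\in C^{0,\gamma}$ with $\gamma>1-2s$. In particular it holds for every bounded $b$ if $s>\frac12$.

\begin{theorem}\label{T4}
Let $n\ge2$, $c\in L^\infty(B_1)$, and assume \eqref{D}. Then $L$ has the B\^ocher property at a compact set $S\subset B_1$ in each of these cases:
\begin{itemize}
\item[(i)] $s\ge\frac12$ and $S$ has zero capacity for the Riesz kernel $|x|^{2s-n}$;
\item[(ii)] $s<\frac12$ and $\mathcal H^{n-1}(S)=0$.
\end{itemize}
\end{theorem}

As a consequence, the fractional maximum principle of \cite{LLWX} on the punctured ball extends to these drifts.

\begin{theorem}[Maximum principle]\label{T5}
Let $b$, $c$ and $S$ be as in Theorem \ref{T4}; for example, $S=\{0\}$. If $0\le u\in\mathcal L_{2s}$ and $Lu\ge0$ in $\mathcal D'(B_1\setminus S)$, then
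\[
u\ge\theta\int_{\R^n}u\varrho\,dx\quad\text{a.e.\ in }B_{1/2},
\]
where $\theta>0$ depends only on $n,s,\omega,\|b\|_\infty,\|c\|_\infty$. In particular, $u\ge m>0$ in $B_1\setminus B_{1/2}$ implies $u\ge\theta'm$ in $B_1$, with $\theta'>0$ depending on the same quantities.
\end{theorem}

The exponent $1-2s$ is familiar from regularity theory \cite{Si,SVZ} and from weak uniqueness for stochastic equations \cite{TTW,Zh}. The radial drifts that show the sharpness of $\kappa_{n,s}$ are the Hardy drifts studied in \cite{KSS,KMS}. Several of our tools have antecedents. Convex truncation of barriers is used in \cite{LLWX}. Following the stable kernel along the flow of $b$ is standard in parametrix constructions \cite{KKS,MZ}. The barrier for Theorem \ref{T2}(iii) is related in spirit to the H\"older estimate of \cite{Si}. The proof of Theorem \ref{T3} uses fast oscillations, as in convex integration \cite{MS} and in Nadirashvili's example \cite{Na}. Here they are applied to the adjoint inequality, and $u$ is then obtained by a convex duality of the kind used for occupation measures \cite{FV}. We do not consider the general L\'evy operators of \cite{Kl}.

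Throughout, $n\ge2$ and $\alpha=2s$. The letters $C$ and $c_0,c_1$ denote positive constants. We often use two elementary facts. First, if $\chi\ge0$ and $\chi(x)=0$, then $-\Ds\chi(x)\ge0$. Second,
\begin{equation}\label{convex}
\A\,\Theta(f)\ge\Theta'(f)\,\A f\quad\text{for convex }\Theta,
\end{equation}
with the reverse inequality for concave $\Theta$.

Section \ref{S2} contains the B\^ocher type theorems, Section \ref{S3} the maximum principle, and Section \ref{S4} the counterexample. The barriers used in these sections are constructed in Section \ref{S5}, which is independent of them.

\section{B\^ocher type theorems}\label{S2}

\subsection{A criterion}

\begin{lemma}\label{crit}
Let $S\subset U\subset B_1$ with $S$ compact and $U$ open. Suppose that there are bounded smooth functions $V_j\ge0$ on $\R^n$ and numbers $\varepsilon_j\to0$ such that
\[
V_j\ge1\text{ near }S,\qquad V_j\to0\text{ in }L^1(U),\qquad \A V_j\le\varepsilon_j\text{ a.e.\ in }U.
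\]
Then $L$ has the B\^ocher property at $S$.
\end{lemma}

\begin{proof}
Let $0\le u\in\mathcal L_{2s}$ and $Lu\ge0$ off $S$. By a partition of unity, it suffices to prove $\langle Lu,\varphi\rangle\ge0$ for $\varphi\in C_c^\infty(U)$ with $0\le\varphi\le1$. Passing to a subsequence, assume $V_j\to0$ a.e.\ in $U$.

Take smooth convex functions $\Theta_j$ with $\Theta_j=0$ on $(-\infty,0]$ and $\Theta_j'=1$ on $[1/j,\infty)$. Put $\varphi_j=\Theta_j(\varphi-V_j)$. Then $\varphi_j\in C_c^\infty(U\setminus S)$, $0\le\varphi_j\le\varphi$ and $\varphi_j\to\varphi$ a.e.

On $\{\varphi>0\}$, \eqref{convex} gives
\[
\A\varphi_j\ge\Theta_j'(\varphi-V_j)(\A\varphi-\varepsilon_j).
\]
The first factor lies in $[0,1]$, and at a.e.\ point of this set it equals $1$ for large $j$. If $\varphi(x)=0$, then
\[
0\le\A\varphi_j(x)=C_{n,s}\int\frac{\varphi_j(y)\,dy}{|x-y|^{n+\alpha}}\longrightarrow\A\varphi(x).
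\]
Thus $\A\varphi_j\ge-C\mathbf 1_U$ and $\liminf\A\varphi_j\ge\A\varphi$ a.e. By Fatou's lemma and $\langle Lu,\varphi_j\rangle\ge0$,
\[
\int u\,\A\varphi\le\liminf\int u\,\A\varphi_j\le\lim\int cu\varphi_j=\int cu\varphi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

\begin{proof}
{\em Case (i).} The classical formula
\[
\Ds|x|^{-p}=2^{\alpha}\frac{\Gamma(\frac{p+\alpha}2)\Gamma(\frac{n-p}2)}{\Gamma(\frac p2)\Gamma(\frac{n-p-\alpha}2)}|x|^{-p-\alpha},\qquad 0<p<n-\alpha,
\]
divided by $p$, gives $\Ds\log\frac1{|x|}=\kappa_{n,s}|x|^{-\alpha}$ as $p\to0$. Hence $\A\log\frac1{|x|}\le0$ a.e.\ in a small ball $U$ about $0$. The positive function
\[
W=\log\tfrac1{|x|}+\tfrac12\log(1+|x|^2)
\]
therefore satisfies $\A W\le C$ a.e.\ in $U$. Let $\Theta$ be smooth, concave and nondecreasing, with $\Theta(t)=t$ for $t\le1$ and $\Theta$ constant for $t\ge2$. Then $V_j=\Theta(W/j)$ satisfies $\A V_j\le C/j$ a.e.\ in $U$, and Lemma \ref{crit} applies.

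{\em Case (ii).} Let $U$ be a ball about $0$ on which $|b-b(0)|\le\delta$. We use Lemma \ref{heat} with $T=1$, $z=0$ and $\xi(t)=-tb(0)$. By \eqref{p}, hypothesis \eqref{H} holds with $H(t)=1/(2t)$ if $\delta$ is small. Then $a_+\le C\tau^{-1/2}$, so
\[
\A G^+\le C\tau^{-1/2}\text{ in }U,\qquad \|G^+\|_{L^1}\le C\tau^{-1/2},\qquad G^+\ge c_1\tau^{1-n}\text{ in }B_\tau.
\]
Since $n-1>\frac12$, Lemma \ref{crit} applies to $c_1^{-1}\tau^{n-1}G^+$ as $\tau\to0$.

{\em Case (iii).} Combine Lemmas \ref{crit} and \ref{moving}.

{\em Sharpness.} Take $b=-\kappa x|x|^{-\alpha}$, $c=0$ and $u=|x|^{\alpha-n}$. Then $\Ds u=\kappa_{n,s}|\mathbb S^{n-1}|\delta_0$ and $bu=-\kappa x|x|^{-n}$. Therefore
\[
Lu=(\kappa_{n,s}-\kappa)|\mathbb S^{n-1}|\,\delta_0,
\]
and the property fails for every $\kappa>\kappa_{n,s}$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}
Assume (a). If $s>\frac12$, condition (i) of Theorem \ref{T2} holds for every bounded $b$. If $s=\frac12$, condition (ii) holds. If $s<\frac12$, condition (i) holds when $b(0)=0$, and condition (iii) holds otherwise. This proves (b), which contains (c). If $\gamma\le1-2s$, then $s\le\frac12$, and Theorem \ref{T3} shows that (c) fails.
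\end{proof}

\subsection{Proof of Theorem \ref{T4}}

\begin{proof}
Let $G_{z,r}$ be the function $G^+$ of Lemma \ref{heat}, with $T=1$, $\tau=r^\alpha$, and the curve starting at $z$ given by part (c) of that lemma. Then $\A G_{z,r}\le C$ and $\|G_{z,r}\|_{L^1}\le C$, uniformly in $z$ and small $r$.

In case (ii), cover $S$ by finitely many balls $B_{r_i}(z_i)$ with $\sum r_i^{n-1}\le1/j$. By Lemma \ref{heat}(b), the functions $V_j=C\sum r_i^{n-1}G_{z_i,r_i}$ satisfy the hypotheses of Lemma \ref{crit}.

In case (i), Evans' theorem \cite[Chapter III]{La} gives a probability measure $\nu$ on $S$ with $\int|x-z|^{\alpha-n}d\nu(z)=\infty$ for every $x\in S$. By monotone convergence and compactness, for each $j$ there is a small $r$ with
\[
\int(r+|x-z|)^{\alpha-n}\,d\nu(z)>j\quad\text{for all }x\in S.
\]
This kernel is uniformly continuous, so the inequality remains true for a finitely supported probability measure $\nu_j$ on $S$. By Lemma \ref{heat}(b), Lemma \ref{crit} applies to $V_j=Cj^{-1}\int G_{z,r}\,d\nu_j(z)$.
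\end{proof}

\begin{remark}
Both size conditions are sharp for constant drifts. Take $c=0$. If $b=0$ and $S$ has positive capacity, then one minus the capacitary potential of $S$ is a counterexample. Next let $s<\frac12$, $b=e_1$, and let $S\subset\{x_1=0\}$ carry $\nu=\mathcal H^{n-1}|_S\ne0$. With $p_t$ as in Section \ref{S5}, the function $v=\int_0^1(p_t*\nu)(\cdot-te_1)\,dt$ is bounded, because
\[
v(x)\le C\int_0^1t\,(t^{1/\alpha}+|x_1-t|)^{-1-\alpha}\,dt\le C'.
\]
Then $u=C'-v\ge0$ satisfies $Lu=(p_1*\nu)(\cdot-e_1)-\nu$.
\end{remark}

\section{Maximum principles}\label{S3}

\begin{proof}[Proof of Theorem \ref{T5}]
By Theorem \ref{T4}, $Lu\ge0$ in $\mathcal D'(B_1)$. Testing with the function $\varphi^-$ of Lemma \ref{local} gives
\[
\int u(x)\,p_\tau(x-z)\,dx\ge C^{-1}\int u\varrho\,dx
\]
for $z\in B_{1/2}$ and small $\tau$. By \eqref{p}, the left side tends to $u(z)$ as $\tau\to0$ at every Lebesgue point $z$. This proves the first assertion, and the second follows from it.
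\end{proof}

\section{A divergence-free counterexample}\label{S4}

In this section $0<\alpha\le1$. We build a drift $b$ and functions $\phi_k$ with a strict maximum at the origin. They satisfy $\A_b\phi_k>0$ except on a family of small balls. On those balls $|\nabla\phi_k|$ tends to infinity with $k$, so a fixed smooth function cannot touch $\phi_k$ from above there. The resulting comparison inequality produces $u$ by duality.

\subsection{Two profiles}

Fix a smooth $1$-periodic function $\Phi\ge0$, $\Phi\not\equiv0$, that vanishes on $[-\frac14,\frac14]$. Let $P\ge0$ be a smooth periodic solution of $(-\partial^2)^sP=\Phi'$ on $\R$. By Fourier series, $P'=-(-\partial^2)^{1-s}\Phi$, which is positive wherever $\Phi=0$. After multiplying by a constant we may assume
\[
P'\ge1\quad\text{on }[-\tfrac14,\tfrac14].
\]
Fix also $g\in C_c^\infty(B_{1/2})$ with $g\ge0$ and $g\not\equiv0$. Then
\begin{equation}\label{g}
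-\Ds g\ge-C_g\ \text{ in }\R^n,\qquad -\Ds g\ge c_R>0\ \text{ in }\overline B_R\setminus B_{1/2}\ \text{ for each }R\ge1.
\end{equation}
The profile $P$ will create large gradients while changing $\A\phi$ very little. The profile $g$ will confine the negative part of $\A\phi$ to small balls.

\begin{lemma}\label{osc}
Let $\phi$, $\Psi$ and the vector field $E$ be smooth in an open set $D$, with
\[
\nabla\Psi\ne0,\qquad E\cdot\nabla\Psi=0,\qquad E\cdot\nabla\phi=1.
\]
For $0\le a\in C_c^\infty(D)$ and $\lambda\ge1$ put
\begin{equation}\label{chiw}
\chi=\lambda^{-\alpha}aP(\lambda\Psi),\qquad
w_i=\sum_j\partial_j\Big[\lambda^{-1}\Phi(\lambda\Psi)\,a\,|\nabla\Psi|^{\alpha-2}(E_i\partial_j\Psi-E_j\partial_i\Psi)\Big].
\end{equation}
Then $\dv w=0$, and $w=0$ wherever $\lambda\Psi\in[-\frac14,\frac14]+\Z$. Moreover,
\[
-\Ds\chi+w\cdot\nabla(\phi+\chi)\to0\quad\text{uniformly in }\R^n\text{ as }\lambda\to\infty.
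\]
For fixed $a$ and $\Psi$, the rate depends only on bounds for $\|E\|_{C^1}$ and $\|\nabla\phi\|_\infty$ on the support of $a$.
\end{lemma}

\begin{proof}
The bracket is antisymmetric in $i,j$, so $\dv w=0$. Also $w=0$ wherever $\Phi(\lambda\Psi)=\Phi'(\lambda\Psi)=0$. Since $E\cdot\nabla\Psi=0$,
\[
w=a|\nabla\Psi|^\alpha\Phi'(\lambda\Psi)E+O(\lambda^{-1}),\qquad
\nabla\chi=\lambda^{1-\alpha}aP'(\lambda\Psi)\nabla\Psi+O(\lambda^{-\alpha}).
\]
Hence $w\cdot\nabla(\phi+\chi)=a|\nabla\Psi|^\alpha\Phi'(\lambda\Psi)+O(\lambda^{-\alpha})$.

With $f=aP(\lambda\Psi)$, a change of variables gives
\[
\Ds\chi(x)=\frac{C_{n,s}}2\int\frac{2f(x)-f(x+k/\lambda)-f(x-k/\lambda)}{|k|^{n+\alpha}}\,dk.
\]
The numerator is bounded in absolute value by $C\min\{1,|k|^2\}$. Uniformly for bounded $k$ and all $x$,
\[
f(x\pm k/\lambda)=a(x)P\big(\lambda\Psi(x)\pm k\cdot\nabla\Psi(x)\big)+O(\lambda^{-1}).
\]
On functions of one coordinate, $\Ds$ acts as $(-\partial^2)^s$. It follows that $\Ds\chi=a|\nabla\Psi|^\alpha\Phi'(\lambda\Psi)+o(1)$ uniformly.
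\end{proof}

\subsection{The inductive step}

Let $\phi\in\mathcal L_{2s}$ be smooth near a closed ball $B=\overline B_r(z)$, and let $b$ be a vector field. For $m>0$ put $\tilde\phi(y)=\phi(z+ry)/(mr^\alpha)$. We call $B$ {\em $K$-good with weight $m$} for the pair $(\phi,b)$ if:
\begin{itemize}
\item[(G1)] $b=0$ on $B$;
\item[(G2)] $\A_b\phi\ge-Km$ on $B$, and $\A_b\phi\ge m/K$ on $B\setminus B_{r/2}(z)$;
\item[(G3)] on $\overline B_1$ we have $\partial_e\tilde\phi\ge1$ for some unit vector $e$, and $|\nabla^i\tilde\phi|\le K$ for $i=1,2,3$.
\end{itemize}
With $\tilde b(y)=r^{\alpha-1}b(z+ry)$, this says that $\overline B_1$ is $K$-good with weight $1$ for $(\tilde\phi,\tilde b)$.

\begin{lemma}\label{step}
There is $K_0\ge1$ such that for each $K\ge K_0$ there are constants $M\ge2$ and $C$ with the following property. Suppose $\overline B_1$ is $K$-good with weight $1$ for $(\phi,b)$. Then there are $0\le\chi\in C_c^\infty(B_1)$, a divergence-free $w\in C_c^\infty(B_1;\R^n)$ with $\|w\|_{C^1}\le C$, and finitely many disjoint closed balls $B^j\subset B_1$, such that:
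\begin{itemize}
\item[(a)] each $B^j$ is $K$-good with weight $M$ for $(\phi+\chi,b+w)$;
\item[(b)] $\A_{b+w}(\phi+\chi)\ge1/(2K)$ on $\overline B_1\setminus\bigcup B^j$;
\item[(c)] $\max_{\overline B_1}(\phi+\chi)=\max_{\overline B_1}\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
Rotate so that $e=e_1$. Let $A=4(2+\|\nabla g\|_\infty)$, and let $c_*$ be the constant $c_R$ of \eqref{g} for $R=2\sqrt n$. Fix $M\ge(K+1)\max\{1,2/c_*\}$. Take $0\le\zeta\in C_c^\infty(B_{3/4})$ with $\zeta=1$ on $B_{2/3}$. Let $\chi_1$ and $w$ be given by \eqref{chiw} with
\[
\Psi=x_2,\qquad E=e_1/\partial_1\phi,\qquad a=AM\zeta.
\]
By (G3), $\|E\|_{C^2}\le C(K)$. Hence the large number $\lambda$ can be chosen below in terms of $K$ alone, and then $\|w\|_{C^1}\le C(K)$.

Put $\rho=1/(4\lambda)$, enumerate $\lambda^{-1}\Z^n\cap B_{3/5}$ as $\{z_j\}$, and define
\[
B^j=\overline B_\rho(z_j),\qquad \chi_2=M\rho^\alpha\sum_jg\Big(\frac{x-z_j}\rho\Big),\qquad \chi=\chi_1+\chi_2.
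\]
For large $\lambda$ the balls $B^j$ are disjoint and lie in $B_{2/3}$. On them $\lambda x_2\in[-\frac14,\frac14]+\Z$, so $w=0$ there. This gives (G1) for $B^j$, and also $w\cdot\nabla\chi_2=0$. Since $b=0$ on $\overline B_1$, Lemma \ref{osc} shows that, for large $\lambda$,
\[
\A_{b+w}(\phi+\chi)\ge\A_b\phi-\frac1{2K}-\Ds\chi_2\quad\text{on }\overline B_1.
\]

By \eqref{g}, $-\Ds\chi_2\ge-C_gM$ everywhere. Outside the balls $B_{\rho/2}(z_j)$ it is nonnegative, and it is at least $c_*M$ at those of these points that lie within distance $2\sqrt n\rho$ of some $z_j$. Every point of $\overline B_{1/2}\cup\bigcup B^j$ lies within that distance. Consequently
\[
\A_{b+w}(\phi+\chi)\ge
\begin{cases}
-(C_g+1)M&\text{on }\bigcup B^j,\\
c_*M/2\ge1&\text{on }\big(\overline B_{1/2}\cup\bigcup B^j\big)\setminus\bigcup B_{\rho/2}(z_j),\\
1/(2K)&\text{on the rest of }\overline B_1.
\end{cases}
\]
This proves (b). It also proves (G2) for $B^j$ if $K_0\ge\max\{C_g+1,2/c_*\}$.

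For $|y|\le1$ we have
\[
\frac{(\phi+\chi)(z_j+\rho y)}{M\rho^\alpha}=\frac{\phi(z_j+\rho y)}{M\rho^\alpha}+4^\alpha AP(y_2/4)+g(y).
\]
The derivatives of orders $1$ to $3$ of the first term on the right are at most $K\rho^{1-\alpha}/M\le1$. So the $y_2$-derivative of the sum is at least $A/4-\|\nabla g\|_\infty-1=1$. The derivatives of orders $1$ to $3$ of the sum are bounded by a constant depending only on $P$ and $g$. Taking $K_0$ larger than this constant gives (G3).

Finally, $\chi$ is supported in $B_{3/4}$, and $\chi\le\frac14$ for large $\lambda$. For $x\in B_{3/4}$ we get $\phi(x)+\chi(x)\le\phi(x+e_1/4)$, which proves (c).
\end{proof}

\subsection{The first generation}

\begin{lemma}\label{first}
There are $\beta\in(0,\alpha)$, $K\ge K_0$, a function $\phi_1$ and a divergence-free field $b^{(1)}$, both smooth in $\R^n\setminus\{0\}$, and a family $\mathcal B_1$ of disjoint closed balls, locally finite in $\R^n\setminus\{0\}$, such that:
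\begin{itemize}
\item[(a)] $b^{(1)}$ is homogeneous of degree $1-\alpha$, and $-2|x|^\beta\le\phi_1\le-\frac12|x|^\beta$;
\item[(b)] each $\overline B_r(z)\in\mathcal B_1$ has $r\le|z|/2$ and is $K$-good for $(\phi_1,b^{(1)})$, with weight at least $c_0|z|^{\beta-\alpha}$;
\item[(c)] $\A_{b^{(1)}}\phi_1\ge c_0|x|^{\beta-\alpha}$ at all $x\ne0$ outside these balls.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x=(x_1,x')$ and $\mathcal C_\theta=\{|x'|<\theta x_1\}$. Let $\vartheta\not\equiv0$ be smooth in $\R^n\setminus\{0\}$ and homogeneous of degree $0$, with $0\le\vartheta\le1$ and $\vartheta=0$ outside $\mathcal C_{1/5}$. Put
\[
\phi_0=|x|^\beta(\vartheta-2).
\]
On the unit sphere outside $\mathcal C_{1/4}$, the quantity $-\Ds(|x|^\beta\vartheta)$ has a positive lower bound independent of $\beta$. On the other hand, $\Ds|x|^\beta\to0$ on the unit sphere as $\beta\to0$. By homogeneity we can therefore fix $\beta\in(0,\alpha)$ so that
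\begin{equation}\label{phi0}
-\Ds\phi_0\ge2c_1|x|^{\beta-\alpha}\ \text{ outside }\mathcal C_{1/4},\qquad
-\Ds\phi_0\ge-C|x|^{\beta-\alpha}\ \text{ in }\R^n\setminus\{0\}.
\end{equation}

We shall choose three large constants in the order $M_1$, $A$, $\lambda$. Let $\zeta\ge0$ be smooth off the origin and homogeneous of degree $0$, with $\zeta=1$ on $\mathcal C_{1/2}$ and $\zeta=0$ outside $\mathcal C_{3/4}$. Define $\chi_1$ and $b^{(1)}=w$ by \eqref{chiw} in $D=\mathcal C_1$, with
\[
\Psi=x_2/x_1,\qquad E=x/(\beta\phi_0),\qquad a=A\zeta x_1^\beta.
\]
Euler's identity gives $E\cdot\nabla\Psi=0$ and $E\cdot\nabla\phi_0=1$. The functions $\chi_1$ and $w$ are homogeneous of degrees $\beta$ and $1-\alpha$.

The amplitude $a$ is not compactly supported, so we apply Lemma \ref{osc} to $\eta a$, where $\eta\in C_c^\infty(\R^n\setminus\{0\})$, $0\le\eta\le1$, and $\eta=1$ near the unit sphere. The remaining part $(1-\eta)\chi_1$ is nonnegative and vanishes near that sphere, so it contributes with the good sign. By homogeneity, for given $A$ and all large $\lambda$,
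\begin{equation}\label{neutral}
-\Ds\chi_1+w\cdot\nabla(\phi_0+\chi_1)\ge-c_1|x|^{\beta-\alpha}.
\end{equation}

Let $\mathcal B_1$ consist of the balls with centres and radii
\[
z=t\,(1,k/\lambda),\qquad r_z=\frac t{10\lambda},\qquad \lambda\log t\in\Z,\quad k\in\Z^{n-1},\quad |k|<\lambda/3.
\]
On such a ball, $\log x_1$ and $x'/x_1$ differ from their values at $z$ by less than $1/(4\lambda)$. Thus the balls are disjoint and $w=0$ on them. For large $\lambda$ they lie in $\mathcal C_{1/2}$, and each point of $\mathcal C_{1/4}$ lies in some $B_{Rr_z}(z)$, with $R=R(n)$. Set
\[
\chi_2=M_1\sum_z z_1^{\beta-\alpha}r_z^\alpha\,g\Big(\frac{x-z}{r_z}\Big),\qquad \phi_1=\phi_0+\chi_1+\chi_2.
\]
Outside the balls $B_{r_z/2}(z)$, \eqref{g} gives $-\Ds\chi_2\ge0$. At those of these points that lie in $\mathcal C_{1/4}$ or in a ball of $\mathcal B_1$, it gives $-\Ds\chi_2\ge C^{-1}M_1|x|^{\beta-\alpha}$, with $C$ independent of $\lambda$. Also $w\cdot\nabla\chi_2=0$. By \eqref{phi0} and \eqref{neutral}, we can fix $M_1$, independently of $A$ and $\lambda$, so that
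\[
\A_w\phi_1\ge c_1|x|^{\beta-\alpha}\quad\text{outside }\bigcup_z B_{r_z/2}(z).
\]

On each ball of $\mathcal B_1$,
\[
\partial_2\chi_1\ge A\lambda^{1-\alpha}x_1^{\beta-1},\qquad
|\nabla\phi_0|+|\nabla\chi_2|\le C(1+M_1)\lambda^{1-\alpha}x_1^{\beta-1}.
\]
Fix $A$ so that $\partial_2\phi_1>0$ on these closed balls. Then fix $\lambda$ so large that the preceding statements hold and $\chi_1+\chi_2\le\frac12|x|^\beta$. This proves (a) and (c).

The construction is homogeneous under dilation by $e^{1/\lambda}$, and there are finitely many balls modulo this dilation. Give each ball the weight $\varepsilon z_1^{\beta-\alpha}$, with $\varepsilon$ so small that $\partial_2\tilde\phi_1\ge1$. By compactness, all the balls are then $K$-good for a single $K\ge K_0$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}
{\em Step 1. The drift.} Start from Lemma \ref{first}. Given $(\phi_k,b^{(k)},\mathcal B_k)$, apply Lemma \ref{step} after rescaling in each $B=\overline B_r(z)\in\mathcal B_k$. If $B$ has weight $m$, this produces
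\[
\chi_B=mr^\alpha\chi\Big(\frac{x-z}r\Big),\qquad w_B=r^{1-\alpha}w\Big(\frac{x-z}r\Big).
\]
Put $\phi_{k+1}=\phi_k+\sum_B\chi_B$ and $b^{(k+1)}=b^{(k)}+\sum_Bw_B$, and let $\mathcal B_{k+1}$ consist of all the new balls. Outside $B$, adding $\chi_B\ge0$ can only increase $\A\phi$. Hence the new balls are $K$-good for $(\phi_{k+1},b^{(k+1)})$, and all earlier lower bounds persist outside the balls of $\mathcal B_k$.

Let $b=b^{(1)}+\sum_k\sum_{B\in\mathcal B_k}w_B$ and $b(0)=0$. Each $w_B$ vanishes on the next-generation balls, so the sets $\{w_B\ne0\}$ are pairwise disjoint. From $|w_B|\le Cr^{1-\alpha}$ and $|\nabla w_B|\le Cr^{-\alpha}$ we get
\[
|w_B(x)-w_B(y)|\le C|x-y|^{1-\alpha}.
\]
By homogeneity $b^{(1)}$ obeys the same bound. For any two points $x,y$, at most two of the $w_B$ contribute to $b(x)-b(y)$, so $b$ obeys it too. The series converges pointwise and locally boundedly. The field $b^{(1)}$ is divergence-free across the origin, because it is locally bounded and $n\ge2$. Thus $\dv b=0$ in $\mathcal D'(\R^n)$.

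Let $U_k$ be the union of the balls in $\mathcal B_k$, and put
\[
U_0=\R^n\setminus\{0\},\qquad X=U_0\setminus\bigcap_{k\ge1}U_k.
\]
Each $U_k$ is closed in $U_0$, and $b=b^{(k)}$ outside $U_k$. So $X$ is open and $b$ is smooth in $X$. The weights at least double in each generation. Lemmas \ref{step} and \ref{first} therefore give, with $c_0>0$ independent of $k$,
\begin{align}
&-2|x|^\beta\le\phi_k\le-c_0|x|^\beta&&\text{in }\R^n,\label{e1}\\
&|\nabla\phi_k|\ge c_02^k|x|^{\beta-1}&&\text{in }U_k,\label{e2}\\
&\A_b\phi_k\ge c_02^j|x|^{\beta-\alpha}&&\text{in }U_j\setminus U_{j+1},\quad 0\le j<k.\label{e3}
\end{align}
The upper bound in \eqref{e1} comes from Lemma \ref{step}(c). For \eqref{e2} we used $|\nabla\phi_k|\ge mr^{\alpha-1}$, $r\le|x|$ and $\alpha\le1$.

For $j\ge1$ take a continuous $\eta_j:U_0\to[0,1]$ that equals $1$ on $U_{j+1}$ and vanishes outside $U_j$. Define
\[
F=c_0|x|^{\beta-\alpha}\Big(1+\sum_{j\ge1}\eta_j\Big)\quad\text{on }X.
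\]
This function is continuous and tends to infinity at every point of $\partial X$, including the origin. By \eqref{e3}, $\A_b\phi_k\ge F$ in $U_0\setminus U_k$. For $V\in C_c^\infty(\R^n)$ we have $|\A_bV|\le C\varrho$. Hence $\A_bV/F$ belongs to $C_0(X)$, the space of continuous functions on $X$ that vanish at $\partial X$ and at infinity.

{\em Step 2. Comparison.} We claim that for $V\in C_c^\infty(\R^n)$ and $x\in\R^n$,
\begin{equation}\label{comp}
V(0)-V(x)\le2|x|^\beta\,\sup_X\,(\A_bV/F)^+.
\end{equation}
Let $t$ be larger than this supremum. By \eqref{e1}, the continuous function $t\phi_k-V$ attains its maximum at a point $x_k$, and the sequence $(x_k)$ is bounded. Suppose $x_k\ne0$. Then $t\nabla\phi_k(x_k)=\nabla V(x_k)$. For large $k$, \eqref{e2} forces $x_k\notin U_k$. At this maximum point,
\[
0\ge\A_b(t\phi_k-V)(x_k)\ge tF(x_k)-\A_bV(x_k)>0,
\]
a contradiction. So $x_k=0$ for large $k$, that is, $t\phi_k-V\le-V(0)$. Now \eqref{e1} gives \eqref{comp}.

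{\em Step 3. Duality.} Fix $0\le f\in C_c^\infty(\R^n\setminus\overline B_1)$ with $\int f=1$. By \eqref{comp},
\[
V(0)-\int Vf\,dx\le C\sup_X\,(\A_bV/F)^+.
\]
Applying this to $\pm V$ shows that $\A_bV/F\mapsto V(0)-\int Vf$ is a well-defined linear functional on a subspace of $C_0(X)$. By the Hahn--Banach theorem it extends to $C_0(X)$, still dominated by the sublinear functional $h\mapsto C\sup h^+$. The extension is positive, so it is represented by a finite nonnegative measure on $X$. Dividing this measure by $F$, we obtain a measure $u\ge0$ carried by $X$ with
\begin{equation}\label{dual}
\int F\,du<\infty,\qquad \int\A_bV\,du=V(0)-\int Vf\,dx\quad\text{for all }V\in C_c^\infty(\R^n).
\end{equation}
In particular $\int\varrho\,du<\infty$.

{\em Step 4. The measure $u$ is a function.} Let $B$ be an open ball with closure in $X$. Since $b$ is smooth there, Lemma \ref{local} applies in $B$ after a translation and a dilation. Insert $V=\varphi^+$ in \eqref{dual}. Since $\varphi^+(0)=0$ and $\|\varphi^+\|_{L^1}\le C_B$, we find
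\[
\int p_\tau(x-z)\,du(x)\le C_B
\]
for all small $\tau$ and all $z$ in the concentric ball of half the radius. By \eqref{p}, $u(B_\delta(z))\le C_B'\delta^n$ for small $\delta$. So $u$ has a locally bounded density in $X$. As $u$ is carried by $X$, it is a nonnegative function in $\mathcal L_{2s}$. Identity \eqref{dual} now reads
\[
\Ds u+\dv(bu)=f-\delta_0\quad\text{in }\mathcal D'(\R^n),
\]
and $f=0$ in $B_1$.
\end{proof}

\section{Constructions of super/sub solutions}\label{S5}

\subsection{Statements of the lemmas}

Let $p_t$ be the heat kernel of $\Ds$. We use the standard estimates
\begin{equation}\label{p}
p_t(x)\asymp\frac t{(t^{1/\alpha}+|x|)^{n+\alpha}},\qquad
|\nabla^kp_t(x)|\le\frac{Cp_t(x)}{(t^{1/\alpha}+|x|)^k},\quad k=1,2.
\end{equation}
The first is from \cite{BG}. The second follows from the first and the identity $\nabla p_t=-2\pi x\,p_t^{(n+2)}(|x|)$, where $p_t^{(n+2)}$ is the radial profile of the kernel in dimension $n+2$; see \cite{BJ}.

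\begin{lemma}\label{heat}
Let $0<\tau<T\le1$, and let $\xi$ be a $C^1$ curve with $\xi(0)=z$ and $|\xi'|\le\|b\|_\infty$. Put $q_t(x)=p_t(x-\xi(t-\tau))$. Suppose that, for a continuous function $H\ge0$,
\begin{equation}\label{H}
|(b(x)+\xi'(t-\tau))\cdot\nabla q_t(x)|\le H(t)q_t(x),\qquad x\in U,\quad \tau\le t\le T.
\end{equation}
Define
\[
a_\pm(t)=\exp\Big(\pm\int_\tau^t(H+\|c\|_\infty)\Big),\qquad G^\pm=\int_\tau^Ta_\pm(t)\,q_t\,dt.
\]
\begin{itemize}
\item[(a)] In $U$ we have $\A G^+\le a_+(T)q_T-q_\tau$ and $\A G^--cG^-\ge a_-(T)q_T-q_\tau$.
\item[(b)] Let $T=1$ and let $r=\tau^{1/\alpha}$ be small. If $\alpha<1$, then $G^+\ge c_1r^{1-n}$ in $B_r(z)$. If $\alpha\ge1$, then $G^+(x)\ge c_1(r+|x-z|)^{\alpha-n}$ for $|x-z|\le2$.
\item[(c)] Under \eqref{D}, for every $z$ one can choose $\xi$ so that \eqref{H} holds in $U=B_1$, with a function $H\in L^1(0,1)$ independent of $z$ and $\tau$.
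\end{itemize}
\end{lemma}

\begin{lemma}\label{local}
Assume \eqref{D}. There is a constant $C$, depending only on $n,s,\omega,\|b\|_\infty,\|c\|_\infty$, with the following property. For $z\in B_{1/2}$ and $0<\tau<1/C$ there are nonnegative $\varphi^\pm\in C_c^\infty(B_1)$ with $\|\varphi^\pm\|_{L^1}\le C$ such that, in $\R^n$,
\[
\A\varphi^+\le-p_\tau(\cdot-z)+C\varrho,\qquad
\A\varphi^--c\varphi^-\ge-p_\tau(\cdot-z)+C^{-1}\varrho.
\]
\end{lemma}

\begin{lemma}\label{moving}
Suppose that $\alpha<1$, that $b$ is of class $C^{0,1-\alpha}$ near $0$, and that $b(0)\ne0$. Then there are a ball $U$ about $0$ and functions $V_j$ satisfying the hypotheses of Lemma \ref{crit} with $S=\{0\}$.
\end{lemma}

\subsection{The proof of Lemma \ref{heat}}

\begin{proof}
(a) We have $\A q_t=\partial_tq_t+(b+\xi')\cdot\nabla q_t$, so $|\A q_t-\partial_tq_t|\le Hq_t$ in $U$. Multiply by $a_\pm$ and integrate by parts in $t$.

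(b) Note that $a_+\ge1$. If $\alpha<1$, then $r\le\tau$. For $\tau\le t\le\tau+r$ and $x\in B_r(z)$ we have $|x-\xi(t-\tau)|\le Cr$, and so $q_t(x)\ge C^{-1}r^{-n}$. Integrate over these $t$.

If $\alpha\ge1$, put $d=r+|x-z|\le3$. For $d^\alpha/40\le t-\tau\le d^\alpha/20$ we have $t\le1$, $t\asymp d^\alpha$ and $|x-\xi(t-\tau)|\le Cd$. So $q_t(x)\ge C^{-1}d^{-n}$, and we integrate again.

(c) If $\alpha>1$, take $\xi\equiv z$ and replace $\omega$ by the constant $\|b\|_\infty$. If $\alpha\le1$, then $b$ is uniformly continuous. Extend it to $\R^n$ by composing with the nearest-point projection onto $\overline B_1$, and let $\xi$ be any solution of $\xi'=-b(\xi)$, $\xi(0)=z$. In both cases $|b(x)+\xi'|\le\omega(|x-\xi|)$. Since $\omega(d)/d\le\int_d^\infty\omega(r)r^{-2}dr$, \eqref{p} gives \eqref{H} with
\[
H(t)=C\int_{t^{1/\alpha}}^\infty\frac{\omega(r)}{r^2}\,dr.
\]
Finally, $\int_0^1H=C\int_0^\infty\omega(r)r^{-2}\min\{r^\alpha,1\}\,dr<\infty$.
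\end{proof}

\subsection{The proof of Lemma \ref{local}}

\begin{proof}
Use Lemma \ref{heat}(c) with $T\|b\|_\infty\le\frac1{16}$ and $\tau\le T/2$. The curve stays in $B_{9/16}$ and $a_\pm\asymp1$. By \eqref{p}, with constants independent of $T$, $\tau$ and $z$,
\[
c_1T\le\int_{B_{5/8}}G^\pm\le\int_{\R^n}G^\pm\le CT,\qquad q_T\ge c_1T\ \text{ in }B_1,
\]
\[
q_\tau\le C\varrho\quad\text{and}\quad\sum_{k\le2}|\nabla^kG^\pm|\le CT^2\varrho\qquad\text{outside }B_{5/8}.
\]
Take cutoffs $\eta\in C_c^\infty(B_1)$ and $\eta_0\in C_c^\infty(B_{3/4})$ with values in $[0,1]$, equal to $1$ on $B_{3/4}$ and on $B_{2/3}$ respectively. Put $\varphi^\pm=\eta G^\pm$.

In $B_{3/4}$ we have $\varphi^\pm=G^\pm$ and $\A\varphi^\pm=\A G^\pm+O(T^2)$, and we use Lemma \ref{heat}(a). Outside $B_{3/4}$ we have $c\varphi^\pm=O(T^2\varrho)$ and
\[
\A\varphi^\pm(x)=C_{n,s}\int\frac{\eta_0(y)G^\pm(y)}{|x-y|^{n+\alpha}}\,dy+O(T^2\varrho(x)).
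\]
The integral is comparable to $T\varrho(x)$. Both inequalities follow on fixing $T$ small.
\end{proof}

\subsection{The proof of Lemma \ref{moving}}

\begin{proof}
{\em Step 1. Coordinates.} Rotate so that $b(0)=-|b(0)|e_1$, and write $x=(x_1,x')$, $b=(b_1,b')$. Near $0$ we have $v\le-b_1\le2v$, where $v=\frac23|b(0)|$. By Peano's theorem there is $\Xi\in C^1(\R;\R^{n-1})$ with $\Xi(0)=0$, $|\Xi'|\le1$, and $\Xi'=(b'/b_1)(x_1,\Xi)$ for small $|x_1|$. For constants $N\ge1$ and $\tau>0$ put
\[
y=x'-\Xi(x_1),\qquad t=Nx_1+2\tau,\qquad d=\max\{|t|,\tau\}.
\]
The vector $b\cdot\nabla y=b'-b_1\Xi'$ vanishes on the graph of $\Xi$ near $0$. Hence, in a small ball $U$ about $0$,
\[
|b\cdot\nabla y|\le K|y|^{1-\alpha},\qquad -2Nv\le b\cdot\nabla t\le-Nv.
\]
Here $K$ does not depend on $N$ or $\tau$. Once $N$ is fixed, we shrink $U$ so that $|t|<1$ in $U$ for all small $\tau$.

{\em Step 2. The main barrier.} For $0<\sigma<(1-\alpha)/2$, let $W=0$ when $t\le0$, and
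\[
W(t,y)=\min\Big\{\frac t\tau,\Big(\frac\tau t\Big)^\sigma\Big\}\,\min\Big\{1,\frac d{|y|^\alpha}\Big\}\qquad\text{when }t>0.
\]
This function is Lipschitz, with $0\le W\le(\tau/d)^\sigma$ and $|\partial_tW|\le\tau^\sigma d^{-1-\sigma}$.

The map $x\mapsto(x_1,y)$ preserves volume and changes distances by a factor of at most $2$. Regarding $W$ as a function of $x$, we can therefore write $-\Ds W=I_1+I_2$, where
\begin{align*}
I_1&=\int[W(t+Nk_1,y+k')-W(t,y+k')]\,J(x,k)\,dk,\\
I_2&=\int[W(t,y+k')-W(t,y)]\,J(x,k)\,dk,
\end{align*}
and $J\asymp|k|^{-n-\alpha}$ with constants depending only on $n$ and $s$. The integrals converge absolutely because $\alpha<1$.

In $I_1$, put $h=Nk_1$ and integrate out $k'$. The difference is at most $C\tau^\sigma d^{-1-\sigma}|h|$ for $|h|\le d/2$, and at most $\tau^\sigma(d^{-\sigma}+|t+h|^{-\sigma})$ otherwise. Integration against $|h|^{-1-\alpha}$ gives
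\[
|I_1|\le C_N\tau^\sigma d^{-\sigma-\alpha}.
\]

In $I_2$, integration in $k_1$ leaves a kernel comparable to $|k'|^{-(n-1)-\alpha}$. For $t\le0$ we have $I_2=0$. Let $t>0$. If $|y|^\alpha\le d$, then $W(t,\cdot)$ is maximal at $y$, and it is at most half this value outside the ball of radius $(2d)^{1/\alpha}$. Hence $I_2\le-c_1W/d$. If $|y|^\alpha>d$, then
\[
I_2\le CW|y|^\alpha\int_{\R^{n-1}}\frac{(|y+k'|^{-\alpha}-|y|^{-\alpha})^+}{|k'|^{n-1+\alpha}}\,dk'
=C_1\frac W{|y|^\alpha}\le C_1\frac Wd.
\]
The integral is finite because $\alpha<1\le n-1$. The constants $c_1$ and $C_1$ depend only on $n$ and $s$.

In the region $\{t>\tau,\ |y|^\alpha<t\}$ we have $\partial_tW=-\sigma W/d$ and $\nabla_yW=0$. So in the part of $U$ lying in this region,
\[
b\cdot\nabla W+I_2\le(2Nv\sigma-c_1)\,W/d.
\]
At a.e.\ other point with $t>0$ we have $\partial_tW\ge W/(2d)$ and $|y|^{1-\alpha}|\nabla_yW|\le W/d$. So at such points of $U$,
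\[
b\cdot\nabla W+I_2\le(-Nv/2+K+C_1)\,W/d.
\]
Fix $N$ so that the second coefficient is negative, and then $\sigma$ so that the first is negative. With $\nu=\sigma+\alpha<1$ we obtain
\[
\A W\le C\tau^\sigma d^{-\nu}\quad\text{a.e.\ in }U.
\]

{\em Step 3. Removing the error.} Put
\[
Z(t)=\int_{(-\infty,t]\cap[-1,1]}\max\{|\theta|,\tau\}^{-\nu}\,d\theta.
\]
Then $0\le Z\le C$ uniformly in $\tau$. Considering $|h|\le d/2$ and $|h|>d/2$ separately, we see that $|Z(t+h)-Z(t)|\le C|h|d^{-\nu}$ for all $h$. Splitting the integral that defines $\Ds Z$ at radius $\rho$ gives
\[
|\Ds Z|\le C\rho^{1-\alpha}d^{-\nu}+C\rho^{-\alpha}.
\]
In $U$ we also have $b\cdot\nabla Z\le-Nv\,d^{-\nu}$. Fixing $\rho$ small, we get $\A Z\le-\frac12Nv\,d^{-\nu}+C$ in $U$. Thus, for a large constant $C_2$, the bounded nonnegative Lipschitz function
\[
V_\tau=2W+C_2\tau^\sigma Z
\]
satisfies $\A V_\tau\le C\tau^\sigma$ a.e.\ in $U$. At $x=0$ we have $V_\tau\ge2^{1-\sigma}>1$. Since $W\le(\tau/|t|)^\sigma$, we also have $V_\tau\to0$ in $L^1(U)$ as $\tau\to0$.

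It remains to mollify $V_\tau$ at a scale $\varepsilon$. Mollification commutes with $\Ds$. On a fixed smaller ball, its commutator with $b\cdot\nabla$ is at most $C\varepsilon^{1-\alpha}\|\nabla V_\tau\|_\infty$. Taking $\tau_j\to0$, and then each $\varepsilon_j$ small enough, gives the required functions $V_j$.
\end{proof}

\end{document}
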